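\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
\Large\bf Limit theorems for the thick points of super-Brownian motion in dimensions three and higher
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In dimension $d\ge3$, super-Brownian motion gives mass of order $r^2\log(1/r)$ to the heaviest balls of radius $r$. Blath and M\"orters bounded the Hausdorff spectrum of the corresponding thick points and conjectured that their upper bound is sharp. We prove this conjecture. The spectrum is $2-\vartheta a$, where $\vartheta$ is both the tail exponent of the equilibrium Palm distribution and the blow-up threshold of a semilinear heat equation. We also identify the constants in the law of the iterated logarithm at typical points and in the asymptotics of the heaviest ball, at a fixed time and uniformly in time. For critical branching random walk on $\Z^d$, $d\geq3$, conditioned to survive $n$ generations, we show that the largest number of particles at a site is asymptotic to a constant times $\log n$. The proofs have parallels with the large initial intensity approach to Hawkes processes.
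\end{abstract}

\section{Introduction}

Let $W$ be a standard Brownian motion in $\R^d$ started at the origin, and let $(P_t)$ be its semigroup. For a measure $\mu$ write $\langle\mu,f\rangle=\int f\,d\mu$ and $|\mu|=\mu(\R^d)$. A super-Brownian motion started from a finite measure $\mu$ is a continuous measure-valued Markov process $X$ such that, for bounded measurable $f\ge0$,
\begin{equation}\label{eq:laplace}
\E_\mu\big[e^{-\langle X_t,f\rangle}\big]=e^{-\langle\mu,u_t\rangle},
\qquad\text{where}\quad u_t=P_tf-\int_0^tP_{t-s}(u_s^2)\,ds.
\end{equation}
It is the scaling limit of critical branching particle systems with finite offspring variance. We refer to \cite{LeGall,Perkins02} for background.

We assume that $d\ge3$ in all that follows.\footnote{We have fixed the branching rate. If $u_s^2$ in \eqref{eq:laplace} is replaced by $\frac\gamma2u_s^2$, the process is multiplied by $\gamma/2$, and our results hold with $2\vartheta/\gamma$ in place of $\vartheta$.} Let $B(x,r)$ denote the open ball, let $B=B(0,1)$, and for small $r>0$ put
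\[
\varphi(r):=r^2\log(1/r),\qquad \psi(r):=r^2\log\log(1/r).
\]
At a typical point $x$ of the support, the largest values of $X_t(B(x,r))$ as $r\downarrow0$ are of order $\psi(r)$. There are also exceptional points, called thick points, at which they are of order $\varphi(r)$. For $a>0$ define
\[
\Theta_a:=\Big\{x\in\R^d:\ \limsup_{r\downarrow0}\frac{X_t(B(x,r))}{\varphi(r)}=a\Big\},
\]
and define $\Theta_{\ge a}$ in the same way with ``$\ge a$''. Blath and M\"orters \cite{BM} showed that $\varphi$ is the correct gauge for the heaviest ball, and gave upper and lower bounds for the dimension spectrum of thick points. The constant in their upper bound is characterized by the upper tail of the equilibrium Palm distribution, and they conjectured that this bound is sharp.

We prove the conjecture, and we show that one constant governs all of these quantities. For $\theta>0$, let $v^\theta$ be the minimal $[0,\infty]$-valued solution of
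\begin{equation}\label{eq:riccati}
v_t=\theta P_t\one_B+\int_0^tP_{t-s}(v_s^2)\,ds,
\end{equation}
which is the integral form of $\partial_tv=\frac12\Delta v+v^2$, $v_0=\theta\one_B$. The constant is the blow-up threshold
\begin{equation}\label{eq:threshold}
\vartheta:=\sup\big\{\theta>0:\ v^\theta\text{ is bounded on }[0,t]\times\R^d\text{ for every }t>0\big\}.
\end{equation}
Theorems~\ref{thm:palm}--\ref{thm:spectrum} express the Palm tail, the law of the iterated logarithm, the heaviest ball and the spectrum in terms of $\vartheta$. Theorem~\ref{thm:brw} is the counterpart for branching random walk.

Our method has parallels with the work of Gao and Zhu \cite{GZ} on Markovian Hawkes processes with a large initial intensity $n$. They split the process into independent families and use that its moment generating function has the form $e^{nA}$, where $A$ solves a Riccati equation, up to a blow-up threshold. Over long times they control $A$ by comparison with a Bernoulli equation. Super-Brownian motion has the same structure, with \eqref{eq:riccati} as its Riccati equation. Our initial measure is not large, but a large one can be created: placing mass $j$ in a small ball costs a factor $e^{-Cj}$ in probability, and the process then dominates a sum of $j$ independent copies. If $\theta>\vartheta$, each copy can deliver a fixed large mass $k_0$ to a unit ball with probability much larger than $e^{-\theta k_0}$, and this gain pays for the initial mass. In this way blow-up gives a lower tail bound at every level. If $\theta<\vartheta$, a Bernoulli comparison gives the matching upper bound, uniformly in time.

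\textbf{Related Literature.}
The gauge $\psi$ and the associated Hausdorff measure of the support go back to Perkins \cite{Perkins88}; see also Dawson and Perkins \cite{DP}. Barlow, Evans and Perkins \cite{BEP} bounded the mass of the heaviest ball up to logarithmic factors, and Perkins and Taylor \cite{PT} studied the multifractal structure on the scale of powers of $r$. The closest work to ours is \cite{BM}, which places the lower and upper limits of $\sup_xX_t(B(x,r))/\varphi(r)$ in $(0,\infty)$ and leaves a gap between the two bounds on the spectrum. The model for all such statements is the theorem of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} on the occupation measure of transient Brownian motion. Berestycki, Hutchcroft and Jego \cite{BHJ} study thick points of critical branching Brownian motion in dimension four, accumulated over all times. That problem is logarithmically correlated and has a different gauge.

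For branching random walk in $d\ge3$, Lalley and Zheng \cite{LZ} proved that the maximal occupation number of generation $n$ lies between two constant multiples of $\log n$, which partly answered Question~2 of R\'ev\'esz \cite{Revesz}. For related occupation statistics see Pek\"oz, R\"ollin and Ross \cite{PRR} and, in the plane, Bai, Chen and Lin \cite{BCL}.

Two ideas are borrowed. The equation \eqref{eq:riccati} is a Fujita equation \cite{Fujita}, and the decay of solutions below the blow-up threshold has been studied extensively; see \cite{QS,Souplet}. We give a short proof of the estimate we need, by a concave change of the unknown in the spirit of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}. The Cantor set in the proof of Theorem~\ref{thm:spectrum} is modelled on the mass transference principle of Beresnevich and Velani \cite{BV}.

\textbf{Organization of this paper.}
Section~2 contains the theorems and Section~3 their proofs. Two elementary estimates are proved in the appendix.

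\section{Main results}

We treat super-Brownian motion first and branching random walk afterwards. We write $\dim$ for Hausdorff dimension.

\subsection{Limit theorems for super-Brownian motion}

Fix a finite initial measure $\mu\neq0$. Let $Z$ be the random measure with Laplace functional
\[
\E\big[e^{-\langle Z,f\rangle}\big]=\E\Big[\exp\Big(-2\int_0^\infty u_s(W_s)\,ds\Big)\Big],
\]
where $u$ is as in \eqref{eq:laplace}. Let $X_\infty$ be the equilibrium state, that is, the limit in law of $X_t$ started from Lebesgue measure, and take it independent of $Z$. Then $Z$ has the Palm distribution of the canonical measure of $X_\infty$, and $Z+X_\infty$ has the Palm distribution of $X_\infty$ itself \cite{DP}.

Our first result concerns the mass around a typical point.

\begin{theorem}\label{thm:palm}
We have $0<\vartheta<\infty$ and
\begin{equation}\label{eq:tail}
\lim_{k\to\infty}\frac1k\log\PP\big(Z(B)>k\big)
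=\lim_{k\to\infty}\frac1k\log\PP\big(Z(B)+X_\infty(B)>k\big)=-\vartheta.
\end{equation}
Moreover, for each $t>0$, almost surely,
\begin{equation}\label{eq:lil}
\limsup_{r\downarrow0}\frac{X_t(B(x,r))}{\psi(r)}=\frac1\vartheta\qquad\text{for $X_t$-almost every }x.
\end{equation}
\end{theorem}

The second result concerns the heaviest ball.

\begin{theorem}\label{thm:max}
For each $t>0$, almost surely on $\{X_t\ne0\}$,
\begin{equation}\label{eq:max}
\lim_{r\downarrow0}\ \sup_x\frac{X_t(B(x,r))}{\varphi(r)}=\frac2\vartheta.
\end{equation}
For each $0<t_1<t_2$, almost surely on $\{X_{t_1}\neq0\}$,
\begin{equation}\label{eq:maxunif}
\lim_{r\downarrow0}\ \sup_{t_1\le t\le t_2}\ \sup_x\frac{X_t(B(x,r))}{\varphi(r)}=\frac4\vartheta.
\end{equation}
In both statements $x$ may range either over $\R^d$ or over the support of $X_t$.
\end{theorem}

The third result gives the spectrum.

\begin{theorem}\label{thm:spectrum}
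Fix $t>0$. Almost surely on $\{X_t\ne0\}$, simultaneously for all $a\in(0,2/\vartheta]$, the set $\Theta_a$ is nonempty and
\[
\dim\Theta_a=\dim\Theta_{\ge a}=2-\vartheta a.
\]
For $a>2/\vartheta$ both sets are empty.
\end{theorem}

We add three comments.

First, Theorem~\ref{thm:spectrum} and \eqref{eq:tail} together say that the slope of the spectrum is the tail exponent of the Palm distribution, as conjectured in \cite{BM}. The existence of the limits in \eqref{eq:tail} and \eqref{eq:max} is part of the result.

Second, the numbers $2$ and $4$ in Theorem~\ref{thm:max} count independent trials. At a fixed time there are about $r^{-2}$ families of age $r^2$, and a time interval contains about $r^{-2}$ disjoint windows of length $r^2$.

Third, the corresponding constant in \cite{DPRZ} comes from a linear eigenvalue problem, whereas $\vartheta$ is a nonlinear threshold. We have no closed formula for it. Proposition~\ref{prop:bounds} below gives explicit bounds, which imply that $\vartheta/d\to1$ as $d\to\infty$.

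\subsection{Limit theorems for branching random walk}

Let $\xi$ be an offspring variable with mean $1$ and variance $\sigma^2>0$, and assume that $\E[e^{\epsilon\xi}]<\infty$ for some $\epsilon>0$. Let $p$ be a symmetric probability on $\Z^d$ with finite support that generates $\Z^d$. We start with one particle at the origin. In each generation every particle is replaced by an independent copy of $\xi$ children, and the children make independent steps with law $p$. Let $U_n(x)$ be the number of particles at $x$ in generation $n$, let $V_n=\max_xU_n(x)$, and let $G_n=\{V_n\ge1\}$. Define
\begin{equation}\label{eq:thetastar}
\theta_*:=\sup\Big\{\theta>0:\ \sup_{n,x}\E\big[e^{\theta U_n(x)}\big]<\infty\Big\}.
\end{equation}

\begin{theorem}\label{thm:brw}
We have $0<\theta_*<\infty$. Conditionally on $G_n$, as $n\to\infty$,
\[
\frac{V_n}{\log n}\to\frac1{\theta_*}\qquad\text{in probability},
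\]
and for each $a\in(0,1/\theta_*)$,
\[
\frac{\log\#\{x:U_n(x)\ge a\log n\}}{\log n}\to1-\theta_*a\qquad\text{in probability}.
\]
\end{theorem}

Thus the laws of $V_n/\log n$, which were shown to be tight in \cite{LZ}, converge to a point mass. The number $\theta_*$ is the blow-up threshold of the lattice recursion \eqref{eq:discrete} below.

\section{Proofs of Main Results}

The letters $c$ and $C$ denote positive finite constants whose values can change between occurrences. They may depend on fixed parameters such as $d$, $\mu$, $\theta$ and $a$, but not on $r$, $k$ or $n$. We write $\|\cdot\|$ for the supremum norm in the space variable.

We first prove matching upper and lower tail estimates for a single family and a ball of radius one. The theorems then follow by scaling and by the decompositions that we now recall.

\subsection{Decomposition of super-Brownian motion}

The facts in this section are standard; see \cite[Chapters II and IV]{LeGall}, \cite[Section II.7]{Perkins02} and \cite{DP}.

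There are $\sigma$-finite measures $\N_x$, $x\in\R^d$, which are translates of one another, such that under $\PP_\mu$ the process $(X_t)_{t>0}$ is the sum of the atoms of a Poisson measure with intensity $\int\mu(dx)\N_x$. We call the atoms clusters, and we call $x$ the root. In particular, the process started from a sum of measures is the sum of independent processes started from the summands. Under $\N_x$ the process is Markov at positive times, with the transition law of super-Brownian motion, and
\begin{equation}\label{eq:basic}
\N_x\big[1-e^{-\langle X_t,f\rangle}\big]=u_t(x),\qquad
\N_x\big[\langle X_t,f\rangle\big]=P_tf(x),\qquad
\N_x(|X_t|>m)=\frac1te^{-m/t}.
\end{equation}
The scaling property states that
\begin{equation}\label{eq:scaling}
\text{the image of $\N_x$ under } X\mapsto\big(r^{-2}X_{r^2t}(x+r\,\cdot)\big)_{t>0}\text{ is }r^{-2}\N_0.
\end{equation}

We also need the description of a cluster seen from a typical point. Given $W$, let $\{(s_i,X^i)\}$ be a Poisson point process with intensity $2\,ds\,\N_{W_s}(dX)$, and put
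\[
Z_t:=\sum_{s_i\le t}X^i_{s_i}.
\]
Then $Z_t$ increases to $Z$ as $t\to\infty$. By \eqref{eq:scaling}, $r^{-2}Z_{r^2t}(r\,\cdot)$ has the law of $Z_t$. By \eqref{eq:basic}, $|Z_t|$ is independent of $W$ and has mean $2t$. The Palm formula states that for measurable $F\ge0$,
\begin{equation}\label{eq:palm}
\N_0\Big[\int X_t(dx)\,F\big(x,X_t(x+\cdot)\big)\Big]=\E\big[F(-W_t,Z_t)\big].
\end{equation}
Together with the Mecke formula for Poisson measures it gives
\begin{equation}\label{eq:mecke}
\E_\mu\Big[\int X_t(dx)\,F\big(X_t(x+\cdot)\big)\Big]
=\int\mu(dy)\,\E\big[F\big(Z_t+X'_t(y-W_t+\cdot)\big)\big],
\end{equation}
where $X'$ has law $\PP_\mu$ and is independent of $(W,Z_t)$. Any measure charges every ball centered at a point of its support, so \eqref{eq:palm} implies that $Z_1(B(0,\rho))>0$ almost surely for every $\rho>0$.

\subsection{Preliminaries}

We begin with two elementary estimates, whose proofs are in the appendix.

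\begin{proposition}\label{prop:bounds}
We have $\displaystyle d-2\le\vartheta\le\inf_{t>0}\frac1{t\,\PP(|W_t|<1)}$.
\end{proposition}

\begin{proposition}\label{prop:boost}
Let $D$ be an open ball, $t>0$ and $q_0=\PP(W_t\in D)$. For all $m>0$,
\[
\N_0\big(X_t(D)>m\big)\ge\frac{q_0}{2t}\exp\Big(-\frac{2m}{q_0t}\Big).
\]
\end{proposition}

\subsubsection{The moment generating function below the threshold}

The moments $c_n(t,x)=\N_x[X_t(B)^n]/n!$ satisfy the standard recursion
\begin{equation}\label{eq:moments}
c_1(t)=P_t\one_B,\qquad c_n(t)=\sum_{j=1}^{n-1}\int_0^tP_{t-s}\big(c_j(s)c_{n-j}(s)\big)\,ds,
\end{equation}
obtained by expanding \eqref{eq:laplace} in powers of $f$. Hence $\sum_n\theta^nc_n$ solves \eqref{eq:riccati}. By induction on its partial sums, it lies below every nonnegative supersolution, that is, every function satisfying \eqref{eq:riccati} with ``$\ge$''. Therefore
\begin{equation}\label{eq:mgf}
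v_t^\theta(x)=\N_x\big[e^{\theta X_t(B)}-1\big],
\end{equation}
and $v^\theta$ is also the minimal nonnegative supersolution.

We will use the following inequality. If $0<\theta<\theta'$ and $\gamma=1-\theta/\theta'$, then
\begin{equation}\label{eq:interp}
e^{\theta y}-1\le C\,y^\gamma\,(e^{\theta'y}-1)^{1-\gamma},\qquad y\ge0.
\end{equation}
Indeed, the ratio of the two sides is continuous on $(0,\infty)$ and has finite limits at both ends.

\begin{proposition}\label{prop:upper}
Let $0<\theta<\vartheta$. Then $\int_0^\infty\|v_t^\theta\|\,dt<\infty$, and there is a constant $C$ such that $v_t^\theta\le CP_t\one_B$ for all $t>0$.
\end{proposition}

\begin{proof}
Choose $\theta<\theta_1<\theta_2<\vartheta$, and put $\lambda=\theta_1/\theta_2$ and $w=v^{\theta_2}$. Since $w$ is bounded on finite time intervals, it is a classical solution of $\partial_tw=\frac12\Delta w+w^2$ for $t>0$, and $\|w_t-\theta_2P_t\one_B\|\to0$ as $t\downarrow0$. Define
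\[
G(t,y):=\frac{\lambda y}{1+(1-\lambda)ty},\qquad t,y\ge0.
\]
This function maps the solution of the Bernoulli equation $y'=y^2$ started from $y_0$ to the solution started from $\lambda y_0$. It satisfies $\partial_tG+y^2\partial_yG=G^2$, and it is concave in $y$. Hence $g_t(x)=G(t,w_t(x))$ satisfies
\[
\partial_tg-\tfrac12\Delta g=g^2-\tfrac12\,\partial_y^2G(t,w)\,|\nabla w|^2\ge g^2.
\]
By It\^o's formula,
\[
g_{t-s}(x+W_s)+\int_0^sg_{t-\tau}(x+W_\tau)^2\,d\tau,\qquad 0\le s<t,
\]
is a nonnegative supermartingale. As $s\uparrow t$ its first term tends to $\theta_1\one_B(x+W_t)$ almost surely. By Fatou's lemma, $g$ is a supersolution of \eqref{eq:riccati} with parameter $\theta_1$. Thus
\[
v_t^{\theta_1}\le g_t\le\frac{\lambda}{(1-\lambda)t}.
\]
Now let $\gamma=1-\theta/\theta_1$. By \eqref{eq:mgf}, \eqref{eq:interp} and H\"older's inequality,
\[
v_t^\theta\le C(P_t\one_B)^\gamma(v_t^{\theta_1})^{1-\gamma}\le Ct^{-1-\gamma(d/2-1)}.
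\]
Since $d\ge3$ and $v^\theta$ is bounded for $t\le1$, the integral $K=\int_0^\infty\|v_t^\theta\|\,dt$ is finite. Finally, fix $(t,x)$ and let $h(s)=P_{t-s}v_s^\theta(x)$. By \eqref{eq:riccati},
\[
h(s)\le\theta P_t\one_B(x)+\int_0^s\|v_\tau^\theta\|\,h(\tau)\,d\tau,\qquad s\le t.
\]
Gronwall's inequality gives $v_t^\theta(x)=h(t)\le\theta e^KP_t\one_B(x)$.
\end{proof}

\subsubsection{A large initial mass above the threshold}

In the next estimate the time and the ball do not depend on the level $k$.

\begin{proposition}\label{prop:lower}
Let $\theta>\vartheta$. There are $\delta\in(0,\frac14)$, $T>0$, $z\in\R^d$ and $c>0$ such that for all $k\ge1$,
\begin{equation}\label{eq:lower}
\N_0\big(X_T(B(z,1-\delta))>k,\ X_T(B(z,\delta))>1\big)\ge ce^{-\theta k}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\theta'\in(\vartheta,\theta)$ and $\delta\in(0,\frac14)$ such that $\theta'':=\theta'(1-2\delta)^{-2}<\theta$. Write $Y_{t,z}=X_t(B(z,1-2\delta))$. By \eqref{eq:threshold}, \eqref{eq:scaling} and \eqref{eq:mgf}, the quantity $\N_0[e^{\theta''Y_{t,z}}-1]$ is unbounded in $(t,z)$.

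Let $q_0=\PP(|W_1|<\delta/2)$ and $M=2e^{2/q_0}$. We claim that there are $t>0$, $z\in\R^d$ and $k_0\ge1$ with
\begin{equation}\label{eq:seed}
q:=\N_0(Y_{t,z}>k_0)\ge Me^{-\theta k_0}.
\end{equation}
Otherwise, since $\N_0[Y_{t,z}]\le1$, we would have for all $(t,z)$
\[
\N_0\big[e^{\theta''Y_{t,z}}-1\big]=\int_0^\infty\theta''e^{\theta''y}\,\N_0(Y_{t,z}>y)\,dy
\le\theta''e^{\theta''}+M\theta''\int_1^\infty e^{(\theta''-\theta)y}\,dy,
\]
which is a finite bound. This proves the claim. Note that $q\le1$ by Markov's inequality.

Let $\nu$ be any probability measure on $B(0,\delta/2)$. For $y\in B(0,\delta/2)$ we have $B(z-y,1-\delta)\supset B(z,1-2\delta)$ and $B(z-y,\delta)\supset B(z,\delta/2)$. By translation and the Poisson decomposition,
\begin{align*}
\PP_\nu\big(X_t(B(z,1-\delta))>k_0\big)&\ge1-e^{-q}\ge q/2,\\
\PP_\nu\big(X_t(B(z,\delta))>1\big)&\ge1-\exp\big(-\N_0(X_t(B(z,\delta/2))>1)\big)=:c_1.
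\end{align*}
The constant $c_1$ is positive by Proposition~\ref{prop:boost}.

Put $T=1+t$ and $j=\lceil k/k_0\rceil$. By Proposition~\ref{prop:boost},
\[
\N_0\big(X_1(B(0,\delta/2))>j+1\big)\ge\tfrac12q_0\,e^{-2(j+1)/q_0}.
\]
On this event $X_1\ge(j+1)\nu$ for some $\nu$ as above. Given $X_1$, the measure $X_T$ then stochastically dominates the sum of $j+1$ independent copies of $X_t$ under $\PP_\nu$. The event in \eqref{eq:lower} occurs if $j$ of the copies each put mass more than $k_0$ in $B(z,1-\delta)$ and the last one puts mass more than $1$ in $B(z,\delta)$. By \eqref{eq:seed} and the choice of $M$, its measure is at least
\[
\tfrac12q_0c_1e^{-2/q_0}\Big(\frac{q\,e^{-2/q_0}}2\Big)^j\ge ce^{-\theta k_0j}\ge ce^{-\theta k_0}e^{-\theta k}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:palm}}

Proposition~\ref{prop:bounds} shows that $0<\vartheta<\infty$.

\begin{proof}[Proof of \eqref{eq:tail}]
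Let $\theta<\vartheta$. By the exponential formula for Poisson measures and Proposition~\ref{prop:upper},
\begin{equation}\label{eq:Zmgf}
\E\big[e^{\theta Z(B)}\big]=\E\Big[\exp\Big(2\int_0^\infty v_s^\theta(W_s)\,ds\Big)\Big]<\infty.
\end{equation}
For the process started from Lebesgue measure, $\E[e^{\theta X_t(B)}]=\exp(\int v_t^\theta(x)\,dx)$, which is bounded in $t$ by the same proposition. Since $B$ is open, Fatou's lemma gives $\E[e^{\theta X_\infty(B)}]<\infty$. Markov's inequality now gives both upper bounds in \eqref{eq:tail}.

Let $\theta>\vartheta$. On the event in \eqref{eq:lower}, the set of $x$ with $X_T(B(x,1))>k$ contains $B(z,\delta)$, so it has $X_T$-mass at least $1$. By \eqref{eq:palm},
\begin{equation}\label{eq:ZT}
\PP\big(Z_T(B)>k\big)\ge ce^{-\theta k},\qquad k\ge1.
\end{equation}
Since $Z\ge Z_T$, both lower bounds follow.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lil}]
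We use \eqref{eq:mecke}. We have $\E[X_t'(B(y-W_t,r))]\le Cr^d$. Summing over dyadic $r$ and using $d\ge3$, we see that $X_t'(B(y-W_t,r))=o(r^2)$ almost surely. It therefore suffices to prove that $L:=\limsup_{r\downarrow0}Z_t(B(0,r))/\psi(r)$ equals $1/\vartheta$ almost surely.

Let $\theta<\vartheta$, $a>1/\theta$, $\epsilon>0$ and $r_n=(1+\epsilon)^{-n}$. By scaling and \eqref{eq:Zmgf}, we have $\PP(Z(B(0,r_n))>a\psi(r_n))\le Cn^{-\theta a}$. The Borel--Cantelli lemma and monotonicity in $r$ give $L\le(1+\epsilon)^2a$. Hence $L\le1/\vartheta$.

Next let $\theta>\vartheta$ and $a,\epsilon>0$ with $(1+\epsilon)\theta a<1$. Take $T$ from \eqref{eq:ZT}, and put $r_n=\exp(-n^{1+\epsilon})$ and $h_n=Tr_n^2$. Define
\begin{align*}
A_n&:=\Big\{\sum_{h_{n+1}<s_i\le h_n}X^i_{s_i}\big(B(W_{h_{n+1}},(1+\epsilon)r_n)\big)>a\psi(r_n)-r_n^2\Big\},\\
E_n&:=\big\{|W_{h_{n+1}}|>\epsilon r_n\big\}\cup\big\{|Z_{h_{n+1}}|>r_n^2\big\}.
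\end{align*}
The event $A_n$ depends only on the increments of $W$ on $[h_{n+1},h_n]$ and on the clusters attached to this piece of the path, recentered at $W_{h_{n+1}}$. So the events $A_n$ are independent. By Markov's inequality, $\PP(E_n)\le C(r_{n+1}/r_n)^2\le Ce^{-2n^\epsilon}$. By scaling and \eqref{eq:ZT}, for large $n$,
\[
\PP(A_n)+\PP(E_n)\ge\PP\big(Z_{h_n}(B(0,r_n))>a\psi(r_n)\big)\ge cn^{-(1+\epsilon)\theta a}.
\]
Thus $A_n\setminus E_n$ occurs infinitely often, almost surely. On this event, if $h_n\le t$, we have $Z_t(B(0,(1+2\epsilon)r_n))>a\psi(r_n)-r_n^2$. Hence $L\ge a/(1+2\epsilon)^2$, and it follows that $L\ge1/\vartheta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}

\subsubsection{The upper bounds}\label{sec:upper}

Fix $0<\theta<\vartheta$ and $t_1>0$. Choose $\epsilon\in(0,1)$ and then $\beta\in(0,\epsilon)$ such that
\[
\theta':=\theta\,\frac{(1+\epsilon)^3}{(1-\epsilon)^2}<\vartheta,\qquad
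\PP\big(|W_\beta|<\epsilon-\beta\sqrt d\big)\ge\frac1{1+\epsilon}.
\]
Tile $\R^d$ by cubes of side $\beta r$. Let $H(t,r,k)$ be the number of these cubes that contain a point $x$ with
\[
X_s(B(x,\rho))>k\rho^2\quad\text{for some }s\in[t-\beta r^2,t]\text{ and some }\rho\in[(1-\beta)r,r].
\]
We claim that for all $t\ge t_1$, $k\ge1$ and small $r$,
\begin{equation}\label{eq:count}
\E_\mu[H(t,r,k)]\le Cr^{-2}e^{-\theta k}.
\end{equation}

To prove this, fix a cube with center $y$, and put $r'=(1+\epsilon)r$ and $f=\one_{B(y,r')}$. The process $M_s=\langle X_s,P_{t-s}f\rangle$, $s\le t$, is a martingale, continuous on $[0,t)$. For $x,s,\rho$ as above, $P_{t-s}f\ge1/(1+\epsilon)$ on $B(x,\rho)$ by the choice of $\beta$. So if the cube is counted, then $\theta'M_s/r'^2>\theta k$ for some $s\le t$. By \eqref{eq:scaling}, \eqref{eq:mgf} and Proposition~\ref{prop:upper},
\[
\E_\mu\big[e^{\theta'M_t/r'^2}\big]
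=\exp\Big(r'^{-2}\int v^{\theta'}_{t/r'^2}\Big(\frac{x-y}{r'}\Big)\mu(dx)\Big)
\le\exp\big(Cr^{-2}\langle\mu,P_tf\rangle\big).
\]
The last exponent is at most $Ct_1^{-d/2}r^{d-2}$, so it is bounded. We apply Doob's inequality to the nonnegative submartingale $e^{\theta'M_s/r'^2}-1$. It shows that the cube is counted with probability at most $Ce^{-\theta k}r^{-2}\langle\mu,P_tf\rangle$. The balls $B(y,r')$ have bounded overlap, so summing over the cubes gives \eqref{eq:count}.

Now fix $a>0$, and let $r_n=(1-\beta)^n$ and $H_n(t)=H(t,r_n,a\log(1/r_n))$. For large $n$,
\begin{equation}\label{eq:count2}
\E_\mu[H_n(t)]\le Cr_n^{\theta a-2}.
\end{equation}
If $X_s(B(x,\rho))>a\varphi(\rho)$ with $\rho\in[r_{n+1},r_n]$ and $s\in[t-\beta r_n^2,t]$, then $x$ lies in a cube counted by $H_n(t)$. When $\theta a>2$, the Borel--Cantelli lemma shows that $H_n(t)=0$ for large $n$. Letting $\theta\uparrow\vartheta$ and $a\downarrow2/\vartheta$ gives the upper bound in \eqref{eq:max}, with $x$ ranging over $\R^d$. For \eqref{eq:maxunif}, we cover $[t_1,t_2]$ by $Cr_n^{-2}$ intervals $[t-\beta r_n^2,t]$ with $t\ge t_1$. The expected total count is at most $Cr_n^{\theta a-4}$, which is summable when $\theta a>4$.

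\subsubsection{The lower bounds}\label{sec:lower}

Fix $\theta>\vartheta$ and $a>0$, and take $\delta,T,z$ from Proposition~\ref{prop:lower}. We call $y$ an \emph{$(a,r)$-center} of a measure $m$ if
\[
m(B(y,\delta r))>r^2\qquad\text{and}\qquad m(B(y,(1-\delta)r))>a\varphi(r).
\]
The set of centers is open and increases with $m$. If $y$ is a center, then $B(y,\delta r)$ meets the support of $m$, and
\begin{equation}\label{eq:center}
m(B(x,r))>a\varphi(r)\qquad\text{for all }x\in B(y,\delta r).
\end{equation}
Let $r$ be small. By \eqref{eq:scaling} and \eqref{eq:lower} with $k=a\log(1/r)$, the event that $x+rz$ is a center of $X_{Tr^2}$ has $\N_x$-measure at least $cr^{\theta a-2}$. The Poisson decomposition then gives, for every finite measure $\nu$ and every Borel set $A$,
\begin{equation}\label{eq:nocenter}
\PP_\nu\big(X_{Tr^2}\text{ has no $(a,r)$-center in }A+rz\big)\le\exp\big(-cr^{\theta a-2}\nu(A)\big).
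\end{equation}

Suppose that $\theta a<2$, and let $K\ge1$. By the Markov property and \eqref{eq:nocenter},
\[
\PP_\mu\big(|X_{t-Tr^2}|\ge1/K,\ X_t\text{ has no $(a,r)$-center}\big)\le\exp\big(-cr^{\theta a-2}/K\big),
\]
which is summable along $r=1/n$. The total mass is continuous in time. Hence, almost surely on $\{X_t\ne0\}$, the measure $X_t$ has an $(a,1/n)$-center for all large $n$. We have $\varphi(1/n)/\varphi(1/(n-1))\to1$. So by \eqref{eq:center} the lower limit in \eqref{eq:max} is at least $a$, with $x$ ranging over the support. Letting $\theta\downarrow\vartheta$ and $a\uparrow2/\vartheta$ proves \eqref{eq:max}.

Suppose now that $\theta a<4$. Fix $K\ge1$ and a rational $t_3\in(t_1,t_2)$. The interval $[t_1,t_3]$ contains at least $cr^{-2}$ consecutive windows of length $Tr^2$. Apply \eqref{eq:nocenter} to each window in turn. The probability that the total mass is at least $1/K$ at the start of every window, and that no window ends with an $(a,r)$-center, is at most $\exp(-cr^{\theta a-4}/K)$. This is summable along $r=1/n$. On $\{X_{t_1}\ne0\}$ we have $\inf_{[t_1,t_3]}|X_s|\ge1/K$ for some such $t_3$ and some integer $K$. Then \eqref{eq:maxunif} follows as before. \qed

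\subsection{Proof of Theorem~\ref{thm:spectrum}}

The statement for $a>2/\vartheta$ follows from \eqref{eq:max}.

\subsubsection{The upper bound}

Let $\theta<\vartheta$, $a'>0$ and $\alpha>\max(2-\theta a',0)$. Define $r_n$ and $H_n(t)$ as in Section~\ref{sec:upper}, with $a'$ in place of $a$. By \eqref{eq:count2}, $\sum_nH_n(t)r_n^\alpha<\infty$ almost surely. If $a>a'$, every point of $\Theta_{\ge a}$ lies in a counted cube for infinitely many $n$. Hence $\dim\Theta_{\ge a}\le\alpha$. Taking rational $\theta,a',\alpha$, we obtain that almost surely
\begin{equation}\label{eq:dimupper}
\dim\Theta_{\ge a}\le2-\vartheta a\qquad\text{for all }a\in(0,2/\vartheta].
\end{equation}

\subsubsection{Centers near a typical point}

Let $a>0$ and $0<\alpha<2-\vartheta a$. Fix $\theta>\vartheta$ with $\alpha<2-\theta a$, and define centers as in Section~\ref{sec:lower}. Put $R=r^{\alpha/2}$, so that $r/R\to0$ as $r\downarrow0$. Let $F_{a,\alpha}(r)$ be the closed set of points $x$ such that $X_t$ has no $(a,r)$-center in $B(x,R)$. We claim that
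\begin{equation}\label{eq:cover}
\lim_{r\downarrow0}\E_\mu\big[X_t(F_{a,\alpha}(r))\big]=0.
\end{equation}

Adding mass can only create centers. By \eqref{eq:mecke}, it is therefore enough to show that the probability that $Z_t$ has no center in $B(0,R)$ tends to zero. Put $h=Tr^2$ and
\[
Y:=\sum_{h<s_i\le t}X^i_{s_i-h}.
\]
By the Markov property of the clusters, given $W$ and $Y$, the measure $\sum_{h<s_i\le t}X^i_{s_i}\le Z_t$ has the law of $X_h$ under $\PP_Y$. Moreover, $Y(W_h+\cdot)$ has the law of $Z_{t-h}$. Take $r$ so small that $r|z|<R/2$ and $R^2\le t-h$. By \eqref{eq:nocenter} with $A=B(0,R/2)$, the probability in question is at most
\begin{align*}
\E\big[e^{-cr^{\theta a-2}Y(B(0,R/2))}\big]
&\le\PP(|W_h|>R/4)+\E\big[e^{-cr^{\theta a-2}Z_{R^2}(B(0,R/4))}\big]\\
&=\PP(|W_h|>R/4)+\E\big[e^{-cr^{\theta a-2+\alpha}Z_1(B(0,1/4))}\big].
\end{align*}
The first term tends to zero because $h/R^2\to0$. The second does so because $\theta a-2+\alpha<0$ and $Z_1(B(0,1/4))>0$ almost surely. This proves \eqref{eq:cover}.

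\subsubsection{The lower bound}

Write $m=X_t$ and $\ell(\rho)=1+\log^+(1/\rho)$. By \eqref{eq:max}, \eqref{eq:cover} and Fatou's lemma, the following two properties hold almost surely on $\{m\ne0\}$:
\begin{itemize}
\item[(a)] $m(B(x,\rho))\le C\rho^2\ell(\rho)$ for all $x$ and all $\rho>0$, with a random constant $C$;
\item[(b)] $\liminf_{r\downarrow0}m(F_{a',\alpha'}(r))=0$ for all rational $a'>0$ and $\alpha'\in(0,2-\vartheta a')$.
\end{itemize}
We fix an outcome for which (a), (b), \eqref{eq:max} and \eqref{eq:dimupper} hold. The rest of the proof is deterministic.

Let $a\in(0,2/\vartheta]$ and $\alpha=2-\vartheta a\in[0,2)$. Choose positive rationals $a_k<a$ with $a_k\to a$, and rationals $\alpha_k\in(\alpha,2-\vartheta a_k)$. Let $\delta_k$ be the value of $\delta$ used to define centers for the pair $(a_k,\alpha_k)$. We construct finite families $\mathcal D_k$ of open balls of positive $m$-mass, with disjoint closures, together with weights $\nu(D)$. Let $\mathcal D_0$ consist of one ball of positive mass, with weight $1$, and put $r_0=1$. Write
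\[
w_k:=\max_{D\in\mathcal D_k}\frac{\nu(D)}{m(D)}.
\]

Suppose that $\mathcal D_{k-1}$ has been constructed. We choose $r_k$, and put $R_k=r_k^{\alpha_k/2}$, so that $R_k<r_{k-1}/2$,
\begin{equation}\label{eq:choice}
2w_{k-1}\sup_xm(B(x,8R_k))\le\frac{r_k^\alpha}{\ell(r_k)},
\end{equation}
and, for each $D\in\mathcal D_{k-1}$, the set
\[
D':=\big\{x\in D\setminus F_{a_k,\alpha_k}(r_k):\ \operatorname{dist}(x,D^c)>3R_k\big\}
\]
satisfies $m(D')\ge m(D)/2$. Condition \eqref{eq:choice} holds for all small $r_k$, by (a) and because $\alpha_k>\alpha$. The last condition holds for some arbitrarily small $r_k$, by (b) and because each $D$ is open.

For each $D\in\mathcal D_{k-1}$, take a maximal set $\{x_i\}\subset D'$ with mutual distances at least $5R_k$. Partition $D'$ into Borel sets $A_i\subset B(x_i,5R_k)$. For each $i$ choose an $(a_k,r_k)$-center $y_i\in B(x_i,R_k)$, and define
\[
D_i:=B(y_i,\delta_kr_k),\qquad\nu(D_i):=\nu(D)\frac{m(A_i)}{m(D')}\le2w_{k-1}m(A_i).
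\]
Let $\mathcal D_k$ be the family of all these balls. We have $\overline{D_i}\subset B(x_i,2R_k)\subset D$, so the closures are disjoint. Since $m(D_i)>r_k^2$, condition \eqref{eq:choice} gives
\begin{equation}\label{eq:wk}
w_k\le\frac{r_k^{\alpha-2}}{\ell(r_k)}.
\end{equation}

The weights define a probability measure $\nu$ on the nonempty compact set $\mathcal K=\bigcap_k\bigcup_{D\in\mathcal D_k}\overline D$. Each $x\in\mathcal K$ belongs to an open ball of every family $\mathcal D_k$. By \eqref{eq:center}, $m(B(x,r_k))>a_k\varphi(r_k)$ for all $k$, and so $\mathcal K\subset\Theta_{\ge a}$.

We now estimate $\nu(B(x,\rho))$. If $D_i\in\mathcal D_k$ meets $B(x,\rho)$, then $A_i\subset B(x,\rho+7R_k)$. The sets $A_i$ of step $k$ are disjoint, so
\[
\nu(B(x,\rho))\le2w_{k-1}\,m(B(x,\rho+7R_k)).
\]
If $r_k\le\rho\le R_k$, the right side is at most $r_k^\alpha\le\rho^\alpha$ by \eqref{eq:choice}. If $R_k\le\rho\le r_{k-1}$ with $k\ge2$, then by (a) and \eqref{eq:wk} it is at most
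\[
Cw_{k-1}\rho^2\ell(\rho)\le C\rho^\alpha\Big(\frac\rho{r_{k-1}}\Big)^{2-\alpha}\Big(1+\log\frac{r_{k-1}}\rho\Big)\le C\rho^\alpha.
\]
Thus $\nu(B(x,\rho))\le C\rho^\alpha$ for all $x$ and all $\rho\le r_1$, and $\nu$ vanishes on every set of dimension less than $\alpha$.

For each $j\ge1$, the set $\Theta_{\ge a+1/j}$ is either empty or of dimension less than $\alpha$, by \eqref{eq:max} and \eqref{eq:dimupper}. Therefore $\nu(\Theta_a)=1$. It follows that $\Theta_a$ is nonempty and that $\dim\Theta_a\ge\alpha$. Together with \eqref{eq:dimupper}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:brw}}

In this section $P$ denotes convolution with $p$, and $p_n$ is the $n$-step law. Thus $\E[U_n(x)]=p_n(x)\le Cn^{-d/2}$. Put $v_n^\theta(x)=\E[e^{\theta U_n(x)}]-1$ and $F(y)=\E[(1+y)^\xi]-1$. Conditioning on the first generation gives
\begin{equation}\label{eq:discrete}
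v_{n+1}^\theta=F(Pv_n^\theta),\qquad v_0^\theta=(e^\theta-1)p_0.
\end{equation}
The function $F$ is increasing, and $F(y)=y+\frac12\sigma^2y^2+O(y^3)$ as $y\downarrow0$. In particular, $F(y)\le y(1+\sigma^2y)$ for small $y\geq0$. We use the theorems of Kolmogorov and Yaglom \cite[Chapter~I]{AN}: $\PP(G_n)\sim2/(\sigma^2n)$, and given $G_n$ the size of generation $n$, divided by $n$, converges in law to an exponential variable.

\subsubsection{The upper bounds}

Put $\eta=e^\theta-1$. If $\theta$ is small, then induction in \eqref{eq:discrete} gives
\[
v_n^\theta\le\eta\,p_n\prod_{j=1}^n\big(1+2\sigma^2\eta\|p_j\|\big)\le2\eta\,p_n,
\]
because $\sum_j\|p_j\|<\infty$. Hence $\theta_*>0$, as was shown in \cite{LZ} for the lazy simple random walk.

Let $0<\theta<\theta_1<\theta_2<\theta_3<\theta_*$. By \eqref{eq:interp} and H\"older's inequality, applied to the pair $\theta_2<\theta_3$, we have $\|v_n^{\theta_2}\|\to0$. Put $\lambda=\theta_1/\theta_2<1$ and $J(y)=1/y-1/F(y)$. Since $J(y)\to\sigma^2/2$ as $y\downarrow0$, there are $\kappa,y_0>0$ such that
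\[
J(y')+\kappa\le J(y)/\lambda\qquad\text{for all }y,y'\in(0,y_0].
\]
Choose $n_0$ such that $\|v_n^{\theta_2}\|\le y_0$ for $n\ge n_0$. Define the increasing concave functions $g_j(y)=\lambda y/(1+\kappa j\lambda y)$. For $y\in(0,y_0]$ we have $g_j(y)\le y_0$ and
\[
\frac1{F(g_j(y))}=\frac1{\lambda y}+\kappa j-J(g_j(y))\ge\frac1{\lambda F(y)}+\kappa(j+1)=\frac1{g_{j+1}(F(y))}.
\]
So $F\circ g_j\le g_{j+1}\circ F$ on $[0,y_0]$. We claim that $v^{\theta_1}_{n_0+j}\le g_j(v^{\theta_2}_{n_0+j})$ for all $j\ge0$. For $j=0$ this follows from convexity in $\theta$. If it holds for $j$, then by \eqref{eq:discrete} and Jensen's inequality,
\[
v^{\theta_1}_{n_0+j+1}\le F\big(g_j(Pv^{\theta_2}_{n_0+j})\big)\le g_{j+1}\big(v^{\theta_2}_{n_0+j+1}\big).
\]
This proves the claim, and it follows that $\|v^{\theta_1}_{n_0+j}\|\le1/(\kappa j)$. Applying \eqref{eq:interp} and H\"older's inequality to the pair $\theta<\theta_1$, we get $\|v_n^\theta\|\le Cn^{-1-\gamma(d/2-1)}$ with $\gamma=1-\theta/\theta_1$. This bound is summable. Each $v_n^\theta$ is bounded and finitely supported, and for large $n$,
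\[
\sum_xv_{n+1}^\theta(x)\le\big(1+\sigma^2\|v_n^\theta\|\big)\sum_xv_n^\theta(x).
\]
Hence $\sup_n\sum_xv_n^\theta(x)<\infty$. By Markov's inequality and Kolmogorov's estimate, for $a>0$ and large $n$,
\[
\E\big[\#\{x:U_n(x)\ge a\log n\}\,\big|\,G_n\big]\le Cn^{1-\theta a}.
\]
Letting $\theta\uparrow\theta_*$ gives both upper bounds in the theorem.

\subsubsection{The lower bounds}

Fix $b\ge2$ with $\PP(\xi=b)>0$ and a step $x_*$ with $p(x_*)>0$. Put $\pi=\PP(\xi=b)p(x_*)^b$. Given $j\ge1$, let $i\geq0$ be the least integer with $b^i\ge j$. Suppose that for $i$ generations every particle has $b$ children, all of which make the step $x_*$. This prescribes the behavior of at most $b^i\le bj$ parents, so
\begin{equation}\label{eq:boostd}
\PP\big(U_i(ix_*)\ge j\big)\ge\pi^{bj}.
\end{equation}
In particular, $\theta_*\le b\log(1/\pi)<\infty$.

Let $\theta>\theta_*$. There are $n_1$, $x_1$ and an integer $k_0\ge1$ such that
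\[
\PP\big(U_{n_1}(x_1)\ge k_0\big)\ge\pi^{-b}e^{-\theta k_0}.
\]
Otherwise the supremum in \eqref{eq:thetastar} would be finite for every parameter less than $\theta$. Given $k\ge1$, take $j=\lceil k/k_0\rceil$. We use \eqref{eq:boostd} to create $j$ particles at one site, and we ask each of them to produce at least $k_0$ descendants at displacement $x_1$ after $n_1$ generations. This gives
\begin{equation}\label{eq:lowerd}
\PP\big(V_{i+n_1}\ge k\big)\ge\pi^{bj}\big(\pi^{-b}e^{-\theta k_0}\big)^j\ge e^{-\theta(k+k_0)}.
\end{equation}

Now let $a,\epsilon>0$ with $\theta a+2\epsilon<1$. Take $k=\lceil a\log n\rceil$ and $n'=n-i-n_1$, so that $n'=n-O(\log\log n)$. Let $S$ be the number of particles of generation $n'$ that have at least $k$ descendants at a single site in generation $n$. By Yaglom's theorem, given $G_{n'}$, generation $n'$ contains at least $n^{1-\epsilon}$ particles with probability tending to one. By \eqref{eq:lowerd}, each of them contributes to $S$ independently, with probability at least $cn^{-\theta a}$. Chebyshev's inequality gives
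\[
\PP\big(S\ge n^{1-\theta a-2\epsilon}\big)\ge(1-o(1))\PP(G_{n'})\ge(1-o(1))\PP(G_n).
\]
The event on the left is contained in $G_n$, so its conditional probability given $G_n$ tends to one. On this event $V_n\ge a\log n$. Each site accounts for at most $V_n$ of the $S$ particles, so at least $S/V_n$ sites carry $k$ or more particles. By the upper bound, $V_n\le C\log n$ with conditional probability tending to one. Letting $\epsilon\downarrow0$ and $\theta\downarrow\theta_*$ gives both lower bounds. \qed

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:bounds}}

\begin{proof}
We have $\|P_s\one_B\|=\PP(|W_s|<1)$. Integrating the Green function over $B$ gives $\int_0^\infty\PP(|W_s|<1)\,ds=1/(d-2)$. For $0<\theta<d-2$, the function
\[
h(t):=\Big(\frac1\theta-\int_0^t\|P_s\one_B\|\,ds\Big)^{-1}
\]
is therefore positive and bounded. It solves $h'=\|P_t\one_B\|h^2$ with $h(0)=\theta$. Hence
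\[
\theta P_t\one_B+\int_0^tP_{t-s}\big(h(s)^2(P_s\one_B)^2\big)\,ds
\le\Big(\theta+\int_0^th(s)^2\|P_s\one_B\|\,ds\Big)P_t\one_B=h(t)P_t\one_B.
\]
So $h(t)P_t\one_B$ is a bounded supersolution of \eqref{eq:riccati}, and $\vartheta\ge d-2$.

For the upper bound, we show that $c_n(t)\ge t^{n-1}(P_t\one_B)^n$. This is an equality for $n=1$. If it holds for all indices less than $n$, then \eqref{eq:moments} and Jensen's inequality give
\[
c_n(t)\ge(n-1)\int_0^ts^{n-2}P_{t-s}\big((P_s\one_B)^n\big)\,ds\ge t^{n-1}(P_t\one_B)^n.
\]
Therefore $v_t^\theta(0)=\sum_n\theta^nc_n(t,0)=\infty$ whenever $\theta t\,\PP(|W_t|<1)\ge1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:boost}}

\begin{proof}
Put $l=2m/q_0$. Apply \eqref{eq:palm} with $F(x,\nu)=\one_D(x)|\nu|^{-1}\one_{\{|\nu|>l\}}$, and then with $\R^d$ in place of $D$. Since $|Z_t|$ is independent of $W$, and $-W_t$ has the law of $W_t$, we obtain
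\[
\N_0\Big[\frac{X_t(D)}{|X_t|};\ |X_t|>l\Big]=q_0\,\N_0(|X_t|>l).
\]
The ratio on the left is at most $1$. Therefore
\[
\N_0\Big(\frac{X_t(D)}{|X_t|}>\frac{q_0}2,\ |X_t|>l\Big)\ge\frac{q_0}2\,\N_0(|X_t|>l)=\frac{q_0}{2t}e^{-l/t},
\]
where the last equality is \eqref{eq:basic}. On the event on the left we have $X_t(D)>m$.
\end{proof}

\end{document}
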